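\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\title{On the monotonicity of the expected number of real zeros of a sparse polynomial system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ polynomials in $n$ variables with a common set of monomials and independent standard Gaussian coefficients. B\"urgisser conjectured that adding a monomial in the interior of the Newton polytope never lowers the expected number of real zeros. We disprove this in every dimension, even if a constant factor is allowed. We then consider adding \emph{all} the missing interior monomials of a box. In this form the conjecture is true for $n\leq 2$ and false for $n\geq 3$. In particular, Kac's polynomial has the most nonzero real zeros on average among all supports of a given degree. For $n\geq 3$ and degree $d$, the best support gives order $(\log d)^{3n/2-1}$ zeros, against $(\log d)^n$ for the full one.
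\end{abstract}

\section{Introduction}

For a finite set $A\subseteq\ZZ^n$ that affinely spans $\RR^n$, let $N(A)$ be the expected number of solutions in $(0,\infty)^n$ of
\[
\sum_{a\in A} g_{i,a}\,y^a=0,\qquad i=1,\dotsc,n,
\]
where the $g_{i,a}$ are independent standard Gaussians. Every other open orthant contains the same number of solutions on average. Peter B\"urgisser conjectured that
\begin{equation}\label{equ:conjecture}
z\in\inte\conv A\implies N(A)\leq N(A\cup\{z\}).
\end{equation}
The conjecture is recorded in Schroeder's thesis \cite{Schroeder}. We take it from the account of Mathis \cite{Mathis}, who states it for arbitrary variances. Mathis proved that the new monomial lowers the expected number of zeros in some open set. This rules out a local version of \eqref{equ:conjecture}, but it leaves the total number undecided.

The number of complex solutions depends only on $\conv A$, so the question concerns a purely real effect. A positive answer would let one bound $N(A)$ by filling in the support. For example, with $n=1$ and degree $d$ it would give $N(A)\leq N(\{0,\dotsc,d\})$, and the right side is asymptotic to $\frac1\pi\log d$ by a theorem of Kac \cite{Kac}. The fewnomial bounds for $N(A)$ are instead powers of $|A|$: one has $N(A)\leq\frac2\pi\sqrt{|A|-1}$ for $n=1$ \cite{JPSZ} and $N(A)\leq 2^{1-n}\binom{|A|}{n}$ in general \cite{BETC}. See \cite{Burgisser,ETT} for systems with different supports.

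Our first result is that the conjecture is false, already for unit variances and integer exponents, and that no constant factor repairs it.

\begin{theorem}[interior monomials]\label{thm:counter}
Let $n\geq1$. There are a finite set $A\subseteq\ZZ^n$ and a point $z\in\ZZ^n\cap\inte\conv A$ with
\[
N(A)>N(A\cup\{z\}).
\]
Moreover, for every $K>0$ there are finite sets $A\subseteq B\subseteq\ZZ^n$ with $B\setminus A\subseteq\inte\conv A$ and $N(A)>K\,N(B)$.
\end{theorem}

The sets in Theorem \ref{thm:counter} omit many lattice points of their convex hulls. It remains to decide whether the full support is the largest case, as \eqref{equ:conjecture} predicts. Here the answer depends on the dimension. Write $\partial B$ for the set of points of $B$ on the boundary of $\conv B$.

\begin{theorem}[full support]\label{thm:full}
Let $B=\{0,\dotsc,d_1\}\times\dotsm\times\{0,\dotsc,d_n\}$ with all $d_i\geq1$. For $n\leq 2$, every $A$ with $\partial B\subseteq A\subsetneq B$ satisfies
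\[
N(A)<N(B).
\]
For $n\geq3$ and $d_1=\dotsb=d_n$ large enough, some such $A$ satisfies $N(A)>N(B)$.
\end{theorem}

The number $N(\{0,\dotsc,d\})$ increases strictly with $d$, as formula \eqref{equ:kacVariance} below shows. Hence, among all nonempty supports contained in $\{0,\dotsc,d\}$, Kac's polynomial is the unique maximizer of the expected number of nonzero real zeros. This holds for every $d\geq 1$.

For $n\geq3$ we determine the order of the maximum, both for bounded degree in each variable and for bounded total degree.

\begin{theorem}[largest number of zeros]\label{thm:order}
Let $n\geq3$, let $P$ be $[0,1]^n$ or $\conv\{0,e_1,\dotsc,e_n\}$, and let $B=dP\cap\ZZ^n$. There are $c_n,C_n>0$ such that, for all large $d$,
\[
c_n(\log d)^{3n/2-1}\leq\max_{\partial B\subseteq A\subseteq B}N(A)\leq C_n(\log d)^{3n/2-1},
\]
whereas $N(B)\leq C_n(\log d)^n$.
\end{theorem}

Our approach comes from Rademacher's work on random simplices \cite{Rademacher}. To decide whether the determinant of the covariance matrix of a convex body is monotone under inclusion, he differentiated it as mass is removed. The sign of the derivative is found by comparing two numbers: the squared distance from that mass to the centroid, in isotropic position, and the dimension. Now $N(A)$ is an integral of square roots of covariance determinants, one for each exponential tilt of the counting measure on $A$. So its derivative, as a monomial is switched on, is an average of Rademacher's expression (Proposition \ref{pro:derivative}).

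We make this average negative to refute \eqref{equ:conjecture}. For a full interval it is positive, because the standard deviation of the tilted measure is a concave function of its mean (Lemma \ref{lem:concave}). That local fact becomes a global inequality when $\sqrt{\det}$ is concave on positive definite $n\times n$ matrices, which is the case exactly for $n\leq2$. Linearizing a concave function of a Hessian and integrating by parts twice is a familiar step in the study of Monge--Amp\`ere functionals; see for instance \cite{Donaldson,TrudingerWang}.

\section{Preliminaries}

It is convenient to allow real exponents and unequal variances. A \emph{weight} is a finite sum $w=\sum_a w_a\delta_a$ with $w_a>0$ whose support affinely spans $\RR^n$. We define $N(w)$ as before, with $g_{i,a}$ of variance $w_a$, and we identify a set with its counting measure. For $x\in\RR^n$ let
\[
Z_w(x)=\sum_a w_ae^{a\cdot x},\qquad \Lambda_w=\log Z_w,\qquad p_a(x)=\frac{w_ae^{a\cdot x}}{Z_w(x)}.
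\]
The probability vector $p(x)$ has mean $\mu_w(x)=\nabla\Lambda_w(x)$ and covariance matrix $C_w(x)=D^2\Lambda_w(x)$. Put
\[
V(w)=\int_{\RR^n}\sqrt{\det C_w(x)}\,dx.
\]

\begin{theorem}[Edelman--Kostlan {\cite[Theorem 7.1]{EK}}, with $y_i=e^{x_i/2}$]
For every weight $w$ on $\RR^n$,
\[
N(w)=2^{-n}\pi^{-(n+1)/2}\,\Gamma\Bigl(\frac{n+1}2\Bigr)V(w).
\]
\end{theorem}

We may therefore work with $V$ throughout. It is unchanged if $w$ is multiplied by a positive constant or moved by an invertible affine map, and $V(w\otimes w')=V(w)V(w')$. We write $V_d=V(\{0,\dotsc,d\})$. Kac's theorem gives $V_d\to\infty$.

For an affinely independent subset $\sigma=\{a_0,\dotsc,a_n\}$ of the support, let
\[
\Delta_\sigma=|\det(a_1-a_0,\dotsc,a_n-a_0)|,\qquad T_\sigma=\Delta_\sigma\prod_{a\in\sigma}\sqrt{p_a}.
\]
The Cauchy--Binet formula, applied to $\sum_ap_a(a,1)(a,1)^T$, gives
\begin{equation}\label{equ:simplices}
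\det C_w=\sum_\sigma T_\sigma^2.
\end{equation}
This is the discrete form of the relation between covariance and random simplices in \cite[Lemma 4]{Rademacher}. The functions $t_i=\log(p_{a_i}/p_{a_0})$ are affine coordinates on $\RR^n$, and
\begin{equation}\label{equ:domination}
dt=\Delta_\sigma\,dx,\qquad \prod_{a\in\sigma}p_a\leq\min_{a\in\sigma}p_a\leq e^{-\|t\|_\infty}.
\end{equation}
In particular $V(w)$ is finite.

Finally, let $u_w(b)=\sup_x\,(b\cdot x-\Lambda_w(x))$ be the Legendre transform of $\Lambda_w$. The map $\mu_w$ is a diffeomorphism from $\RR^n$ onto the interior $\Omega$ of the convex hull of the support, and $D^2u_w(\mu_w(x))=C_w(x)^{-1}$. As in \cite{Mathis}, a change of variables gives
\begin{equation}\label{equ:legendre}
V(w)=\int_\Omega\sqrt{\det D^2u_w(b)}\,db.
\end{equation}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:counter}}

We use two facts, both proved in Section \ref{sec:variation}. The first is the derivative formula. The second allows us to replace a large variance by a cluster of monomials of variance one.

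\begin{proposition}[derivative of $V$]\label{pro:derivative}
Let $w$ be a weight and let $z$ lie in the convex hull of its support. Put
\[
q(x)=\frac{e^{z\cdot x}}{Z_w(x)},\qquad r^2=(z-\mu_w)^TC_w^{-1}(z-\mu_w).
\]
If $qr^2\sqrt{\det C_w}$ is integrable, then
\[
\frac{d}{d\eps}V(w+\eps\delta_z)\Big|_{\eps=0^+}=\frac12\int_{\RR^n}q\,(r^2-n)\sqrt{\det C_w}\,dx.
\]
\end{proposition}

\begin{lemma}[splitting]\label{lem:split}
The difference
\[
V\Bigl(\sum_{i=1}^k\delta_{a_i}+\sum_{j=1}^M\delta_{z_j}\Bigr)-V\Bigl(\sum_{i=1}^k\delta_{a_i}\Bigr)
\]
is a continuous function of the points on the open set where every $z_j$ lies in $\inte\conv\{a_1,\dotsc,a_k\}$. The points are allowed to coincide.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{One monomial.} For an integer $m\geq1$, let $w$ be the integer-valued weight on $\{-m,\dotsc,m\}^n$ with
\[
Z_w(x)=\prod_{i=1}^n\zeta(x_i)^m,\qquad \zeta(t)=e^{-t}+5+e^t,
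\]
and let $z=0$. Define $\nu=\zeta'/\zeta$ and $\tau>0$ by
\[
\tau^2=\nu'=\frac{10\cosh t+4}{\zeta^2}=\frac{5\zeta-21}{\zeta^2}.
\]
In the notation of Proposition \ref{pro:derivative},
\[
q=\prod_i\zeta(x_i)^{-m},\qquad r^2=\sum_i\frac{m\nu(x_i)^2}{\tau(x_i)^2},\qquad \sqrt{\det C_w}=m^{n/2}\prod_i\tau(x_i).
\]
We have $|\nu|\leq1$, and both $1/\tau$ and its derivative are $O(e^{|t|/2})$. So the proposition applies, and the derivative equals
\[
\frac n2\,m^{n/2}\,I_m\Bigl(\int_\RR\zeta^{-m}\tau\Bigr)^{n-1},\qquad\text{where } I_m=\int_\RR\zeta^{-m}\,\frac{m\nu^2-\tau^2}{\tau}.
\]
Since $(\zeta^{-m}\nu)'=\zeta^{-m}(\tau^2-m\nu^2)$, integration by parts gives
\[
I_m=-\int_\RR\zeta^{-m}\,\frac{\nu\tau'}{\tau^2}.
\]
The minimum of $\zeta$ is $7$, and $(5\zeta-21)/\zeta^2$ increases strictly with $\zeta$ up to $\zeta=42/5$. Thus $\nu\tau'>0$ wherever $7<\zeta<42/5$. In the last integral, the set $\{\zeta\leq8\}$ contributes at least $c\,8^{-m}$, with $c>0$ independent of $m$. The set $\{8<\zeta\leq42/5\}$ contributes a positive amount, and the rest contributes $O((42/5)^{-m})$. Hence $I_m<0$ for large $m$.

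Fix such an $m$. Taking $\eps=1/M$ for a large integer $M$ and rescaling, we get
\[
V(Mw+\delta_0)<V(Mw).
\]
The weight $Mw$ is a finite sum of unit masses. By Lemma \ref{lem:split}, we can move them slightly to distinct nonzero rational points while keeping the strict inequality and keeping $0$ in the interior of their convex hull. Clearing denominators gives $A$.

\emph{Unbounded ratio.} Let $Q=\{0,\dotsc,d\}^n$, $z=(\frac12,\dotsc,\frac12)$ and $w_M=Q+M\delta_z$. We claim that
\begin{equation}\label{equ:heavy}
\limsup_{M\to\infty}V(w_M)\leq2n\pi\,V_d^{n-1}.
\end{equation}
We sort the simplices $\sigma$ in \eqref{equ:simplices} into three kinds and use the subadditivity of the square root.
\begin{enumerate}
\item Suppose $z\notin\sigma$. Then $T_\sigma\to0$ pointwise as $M\to\infty$, so $\int T_\sigma\to0$ by \eqref{equ:domination} and dominated convergence.

\item Suppose $\sigma=\{z,a_1,\dotsc,a_n\}$ and no facet of $[0,d]^n$ contains all the $a_i$. Define $v$ by $(a_i-z)\cdot v=1$ for all $i$. The hyperplane through the $a_i$ does not support the cube, so $(a-z)\cdot v>1$ for some $a\in Q$. In the coordinates $t$ with $a_0=z$ we have $x=x_0(t)+(\log M)v$, where $x_0$ does not depend on $M$. For fixed $t$,
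\[
p_a/p_z=e^{(a-z)\cdot x_0(t)}M^{(a-z)\cdot v-1}\to\infty.
\]
Hence $p_z\to0$, and \eqref{equ:domination} again gives $\int T_\sigma\to0$.

\item Every other $\sigma$ lies in $F\cup\{z\}$, where $F$ is the set of points of $Q$ on one of the $2n$ facets. Let $w'$ be the restriction of $w_M$ to $F\cup\{z\}$. Restriction increases the remaining probabilities, so $\sum_{\sigma\subseteq F\cup\{z\}}T_\sigma^2\leq\det C_{w'}$. Choose coordinates so that $F\subseteq\RR^{n-1}\times\{0\}$ and $z$ has height $h>0$. If $\theta$ is the probability of $z$ for $w'$, then
\[
\det C_{w'}=h^2\theta(1-\theta)^n\det C_F(x_1,\dotsc,x_{n-1}),\qquad \frac{\partial\theta}{\partial x_n}=h\theta(1-\theta),
\]
where $\det C_F=1$ if $n=1$. Therefore
\[
V(w')=V_d^{n-1}\int_0^1\theta^{-1/2}(1-\theta)^{n/2-1}\,d\theta\leq\pi V_d^{n-1}.
\]
\end{enumerate}
This proves \eqref{equ:heavy}. Since $V(Q)=V_d^n$ and $V_d\to\infty$, we can choose $d$ and then an integer $M$ with $V(Q)>K\,V(w_M)$. Keeping $Q$ fixed, use Lemma \ref{lem:split} to replace $M\delta_z$ by unit masses at $M$ distinct rational points near $z$. Clearing denominators gives $A$ and $B$.
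\end{proof}

\subsection{Proof of Theorem \ref{thm:full}}

Write $\Lambda_d$, $\mu_d$, $C_d$, $u_d$ for the functions associated with $\{0,\dotsc,d\}$. Let $s_d$ be the standard deviation as a function of the mean, so that $s_d(\mu_d(x))=\sqrt{C_d(x)}$. Then
\[
u_d''=s_d^{-2},\qquad V_d=\int_0^d\frac{db}{s_d(b)}.
\]
For this weight and an interior integer $z$, two integrations by parts turn the derivative in Proposition \ref{pro:derivative} into $-\frac12\int_0^d q\,s_d''\,db$. This points to the following sign condition, which we verify in Section \ref{sec:concave}.

\begin{lemma}\label{lem:concave}
For every $d\geq1$ we have $s_d''<0$ on $(0,d)\setminus\{d/2\}$.
\end{lemma}

We need it in an integrated form.

\begin{lemma}\label{lem:linear}
Let $\phi$ be a convex $C^2$ function on $(0,d)$ with $u_d<\phi\leq0$. Then
\[
\int_0^d s_d\,\phi''<V_d.
\]
\end{lemma}
\begin{proof}
Put $s=s_d$ and $h=\phi-u_d$, so that $0<h\leq-u_d$. As $x\to-\infty$,
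\[
-u_d(\mu_d(x))=\Lambda_d(x)-x\mu_d(x)=O(|x|e^x),\qquad s(\mu_d(x))\sim e^{x/2}.
\]
Both $u_d$ and $s$ are symmetric about $d/2$. Hence the positive function $h/s$ tends to $0$ at both ends of $(0,d)$. By the mean value theorem there are $\alpha_k\downarrow0$ and $\beta_k\uparrow d$ with $(h/s)'(\alpha_k)\geq0\geq(h/s)'(\beta_k)$. The identity $(s^2(h/s)')'=sh''-s''h$ then gives
\[
\int_{\alpha_k}^{\beta_k}s\phi''=\int_{\alpha_k}^{\beta_k}\Bigl(\frac1s+sh''\Bigr)\leq V_d+\int_{\alpha_k}^{\beta_k}s''h.
\]
Let $k\to\infty$, and use monotone convergence and Lemma \ref{lem:concave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
The statement for $n\geq3$ follows from Theorem \ref{thm:order}, since $3n/2-1>n$.

Let $n\leq 2$, let $\partial B\subseteq A\subsetneq B$ and put $u=u_A$. We have $\Lambda_A<\Lambda_B$ everywhere. In the open box the supremum defining $u_B$ is attained, so there
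\[
u(b)>u_B(b)=\sum_iu_{d_i}(b_i).
\]

Suppose $n=1$ and write $d=d_1$. Since $0,d\in A$, we have $\Lambda_A(x)\geq\max(0,d\,x)$, and hence $u\leq0$ on $(0,d)$. By \eqref{equ:legendre} and Lemma \ref{lem:linear},
\[
V(A)=\int_0^d\sqrt{u''}\leq\frac12\int_0^d\Bigl(s_du''+\frac1{s_d}\Bigr)<V_d.
\]

Suppose $n=2$. Since $A$ contains the two vertical sides of $B$,
\[
\Lambda_A(x)\geq\max(0,d_1x_1)+\Lambda_{d_2}(x_2),
\]
and hence $u(b)\leq u_{d_2}(b_2)$. So for each $b_2\in(0,d_2)$, Lemma \ref{lem:linear} applies to $\phi=u(\cdot,b_2)-u_{d_2}(b_2)$ and gives
\[
\int_0^{d_1}s_{d_1}(b_1)\,\partial_1^2u(b)\,db_1<V_{d_1}.
\]
The same holds with the coordinates exchanged. On the other hand,
\[
\sqrt{\det D^2u}\leq\sqrt{\partial_1^2u\;\partial_2^2u}\leq\frac12\left(\frac{s_{d_1}(b_1)}{s_{d_2}(b_2)}\,\partial_1^2u+\frac{s_{d_2}(b_2)}{s_{d_1}(b_1)}\,\partial_2^2u\right).
\]
Integrating over the box, we obtain $V(A)<V_{d_1}V_{d_2}=V(B)$.
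\end{proof}

The same proof applies when the interior variances are any numbers in $[0,1]$, not all equal to $1$. For $n=2$, some condition on the boundary is necessary. Indeed, let $A=\{(j,j^2):0\leq j\leq\sqrt d\}$ and $x=(2\beta t,-\beta)$ with $1\leq\beta\leq2$ and $0\leq t\leq\sqrt d$. The probabilities are proportional to $e^{-\beta(j-t)^2}$, so three consecutive points near $t$ make \eqref{equ:simplices} at least a positive constant. Thus $V(A)\geq c\sqrt d$, which exceeds $V_d^2$ for large $d$.

\subsection{Proof of Theorem \ref{thm:order}}

In this section $L=\log d$, and all implied constants depend only on $n$.

\begin{proof}[Proof of the upper bounds]
The normal cones at the vertices of $dP$ cover $\RR^n$, and each vertex can be sent to $0$ by an affine lattice automorphism of $dP$. It is therefore enough to bound the integral of $\sqrt{\det C_A}$ over the negative orthant, for every $A$ with $\partial B\subseteq A\subseteq B$.

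For $\xi\in(0,\infty)^n$ put $\Phi(\xi)=\Lambda_A(-\xi)$. This function is convex and nonincreasing in each coordinate. Since $0\in A$, it satisfies $0\leq\Phi\leq H$, where $H=n\log(d+1)$. For $j\in\ZZ^n$ let
\[
R_j=\prod_i[2^{j_i},2^{j_i+1}],\qquad \gamma_i(j)=2^{j_i}\sup_{R_j}(-\partial_i\Phi).
\]
We apply the Cauchy--Schwarz inequality on each box, as Malajovich and Rojas \cite{MR} do on sets of finite volume. Since $\nabla\Phi$ is injective,
\begin{equation}\label{equ:box}
\int_{R_j}\sqrt{\det D^2\Phi}\leq\bigl(\vol R_j\cdot\vol\nabla\Phi(R_j)\bigr)^{1/2}\leq\prod_i\sqrt{\gamma_i(j)}.
\end{equation}

We bound $\gamma_i(j)$ in two ways. First, $-\partial_i\Phi$ is the mean of $a_i$ under $p(-\xi)$, and $Z_A\geq1$. Hence
\[
\gamma_i(j)\leq\omega(j_i),\qquad\text{where }\omega(k)=(d+1)^{n+1}2^k\exp(-2^k).
\]
Choose an integer $J=O(L)$ with $\sum_{|k|>J}\sqrt{\omega(k)}\leq1$. Second, write $2^j=(2^{j_1},\dotsc,2^{j_n})$ and $\one=(1,\dotsc,1)$. Convexity along the segment from $\xi-2^{j_i-1}e_i$ to $\xi$, together with monotonicity, gives
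\[
\gamma_i(j)\leq2G_j,\qquad\text{where }G_j=\Phi(2^{j-\one})-\Phi(2^{j+\one})\in[0,H].
\]

The boxes with $\|j\|_\infty>J$ therefore contribute at most
\[
n\bigl(1+(2J+1)\sqrt{2H}\bigr)^{n-1}=O(L^{3(n-1)/2}).
\]
The remaining indices lie on at most $n(2J+1)^{n-1}$ lines of the form $j+\ZZ\one$. Along each line the $G_j$ telescope to a sum of at most $2H$. Since $n/2\geq1$, these boxes contribute at most
\[
\sum_{\|j\|_\infty\leq J}(2G_j)^{n/2}\leq n(2J+1)^{n-1}(4H)^{n/2}=O(L^{3n/2-1}).
\]

Now let $A=B$. Given the other coordinates, $a_i$ has a geometric distribution truncated to some interval $\{0,\dotsc,k\}$. Its mean is at most $1/(e^{\xi_i}-1)\leq1/\xi_i$. So $\gamma_i(j)\leq\min(1,\omega(j_i))$, and the sum of \eqref{equ:box} over all $j$ is at most $(2J+2)^n=O(L^n)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We build about $L^{n-1}$ clusters of monomials. Each one imitates a product of binomial weights and dominates on its own region, where it contributes about $L^{n/2}$.

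For an integer $m\geq1$ let $R=(200n)^{mn}$. For $0\leq \ell\leq m$ let $\lambda_\ell=R\,2^m(4n)^\ell$ and
\[
S_\ell=\Bigl\{\lambda_\ell(m+k)+r:\ k,r\in\ZZ,\ 0\leq k\leq m,\ 0\leq r<R\tbinom mk\Bigr\}.
\]
Here $r<\lambda_\ell$, so $S_\ell$ consists of $R\,2^m$ integers in $[m\lambda_\ell,(2m+1)\lambda_\ell)$. Take the largest $m$ with $n(2m+1)\lambda_m\leq d$. Then $m$ has order $L$. Let $\mathcal J$ be the set of $j\in\ZZ_{\geq0}^n$ with $j_1+\dotsb+j_n=m$, and put
\[
A_j=\prod_iS_{j_i},\qquad W_j=\prod_i\bigl[1/\lambda_{j_i},\,2/\lambda_{j_i}\bigr],\qquad A=\partial B\cup\bigcup_{j\in\mathcal J}A_j.
\]
Then $A\subseteq B$, and the boxes $W_j$ are disjoint.

Fix $j\in\mathcal J$ and $\xi\in W_j$, and give each $a\in A$ the mass $e^{-a\cdot\xi}$. We compare the masses of the parts of $A$.
\begin{enumerate}
\item The points of $A_j$ with $k=0$ in every coordinate already have total mass at least $R^ne^{-2(m+1)n}$.

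\item If $j'\in\mathcal J$ and $j'\neq j$, then $j'_i>j_i$ for some $i$. So $a\cdot\xi\geq4nm$ on $A_{j'}$, and $A_{j'}$ has mass at most $(R\,2^m)^ne^{-4nm}\leq R^ne^{-3nm}$.

\item On each facet of $dP$, some $n-1$ coordinates determine the point. Also $\sum_{k\geq0}e^{-k\xi_i}\leq1+1/\xi_i\leq2\lambda_m$. So $\partial B$ has mass at most $2n(2\lambda_m)^{n-1}\leq n2^nR^ne^{-3nm}$, where we used $8e^3<200$.
\end{enumerate}
Since $|\mathcal J|\leq(m+1)^n$, for large $m$ the set $A_j$ has probability at least $1/2$ under $p(-\xi)$. By the law of total covariance,
\[
C_A(-\xi)\succeq\tfrac12\,C_{A_j}(-\xi).
\]

The matrix on the right is diagonal, because $A_j$ is a product. Fix a coordinate $i$ and put $\eta=\lambda_{j_i}\xi_i\in[1,2]$. The index $k$ of that coordinate has probabilities proportional to $\binom mke^{-\eta k}\theta_k$, with $\theta_k\in[e^{-2},1]$. They are thus at least $e^{-2}$ times those of the binomial distribution with parameters $m$ and $1/(1+e^\eta)$. It follows that $k$ has variance at least $e^{-2}m/10$. Since $0\leq a_i/\lambda_{j_i}-(m+k)<1$, the standard deviation of $a_i$ is at least $\lambda_{j_i}\sqrt m/10$ for large $m$. Therefore
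\[
\int_{W_j}\sqrt{\det C_A(-\xi)}\,d\xi\geq(m/200)^{n/2}.
\]
Summing over the $\binom{m+n-1}{n-1}$ indices $j$ gives $V(A)\geq c\,m^{3n/2-1}$, with $c>0$ depending only on $n$.
\end{proof}

\subsection{Adding and splitting masses}\label{sec:variation}

\begin{proof}[Proof of Proposition \ref{pro:derivative}]
At the point $x$, the distribution associated with $w+\eps\delta_z$ is the mixture $(1-\theta)p(x)+\theta\delta_z$, where $\theta=\eps q/(1+\eps q)$. Its covariance matrix is
\[
(1-\theta)\bigl(C_w+\theta(z-\mu_w)(z-\mu_w)^T\bigr).
\]
Taking determinants, we recover an identity that also appears in \cite{Mathis}:
\begin{equation}\label{equ:psi}
\sqrt{\det C_{w+\eps\delta_z}}=\Psi\sqrt{\det C_w},\qquad \Psi=(1-\theta)^{n/2}(1+\theta r^2)^{1/2}.
\end{equation}
As $\eps\downarrow0$, the quotient $(\Psi-1)/\eps$ tends to $q(r^2-n)/2$. Moreover $1-n\theta\leq\Psi\leq1+\theta r^2$, so $|\Psi-1|/\eps\leq q(n+r^2)$. The function $q$ is bounded, since $z\cdot x\leq\max_aa\cdot x$. Dominated convergence finishes the proof.
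\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Work in a small neighborhood of a given configuration. There the points are bounded, and for some fixed $c>0$ the ball of radius $c$ about each $z_j$ lies in $\conv\{a_1,\dotsc,a_k\}$. Hence $\max_ia_i\cdot x\geq z_j\cdot x+c\|x\|$, and the added masses have total probability at most $Me^{-c\|x\|}$.

The two covariance matrices are thus uniformly bounded, and their entries differ by $O(e^{-c\|x\|})$. So the square roots of their determinants differ by $O(e^{-c\|x\|/2})$, uniformly in the neighborhood. For fixed $x$ this difference is continuous in the points, and we conclude by dominated convergence.
\end{proof}

\subsection{Proof of Lemma \ref{lem:concave}}\label{sec:concave}

\begin{proof}
An affine change of the support does not affect the sign in question, so we use the support $\{-d,-d+2,\dotsc,d\}$. With $D=d+1$ we then have $Z(t)=\sinh(Dt)/\sinh t$. By symmetry we may assume $t>0$. Put
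\[
\alpha=\coth t,\quad \beta=D\coth Dt,\quad k=\alpha^2-1,\quad l=\beta^2-D^2.
\]
The mean is $m=Z'/Z=\beta-\alpha$, and the variance is
\begin{equation}\label{equ:kacVariance}
v=m'=k-l=\frac1{\sinh^2t}-\frac{D^2}{\sinh^2Dt}.
\end{equation}
By the chain rule,
\[
\frac{d^2\sqrt v}{dm^2}=-\frac{E}{v^{7/2}},\qquad\text{where } E=\frac{3(v')^2-2vv''}{4}.
\]
We must show that $E>0$. From $\alpha'=-k$, $\beta'=-l$, $k'=-2k\alpha$ and $l'=-2l\beta$ we get
\begin{align*}
E&=3(k\alpha-l\beta)^2-(k-l)(2k\alpha^2-2l\beta^2+k^2-l^2)\\
&=(k\alpha-l\beta)^2+2klm^2-v^2(k+l).
\end{align*}
Now substitute $k\alpha-l\beta=v\alpha-lm$, $\alpha^2=1+k$ and $2\alpha m=D^2-1-v-m^2$. Using also $l/k=D^2/Z^2$, we find
\begin{align*}
E&=v^2+3klm^2-(D^2-1)vl\\
&=v^2+\frac{kl}{Z^2}\Bigl[3(Z')^2-(D^2-1)(Z^2-D^2)\Bigr].
\end{align*}
The bracket vanishes at $t=0$, and its derivative is $2Z'\bigl(3Z''-(D^2-1)Z\bigr)$. The average of $a^2$ over the support is $(D^2-1)/3$, and both $a^2$ and $\cosh at$ increase with $|a|$. So Chebyshev's sum inequality gives
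\[
Z''=\sum_aa^2\cosh at\geq\frac{D^2-1}3\sum_a\cosh at=\frac{D^2-1}3\,Z.
\]
Since $Z'>0$, the bracket is nonnegative, and $E\geq v^2>0$.
\end{proof}

\section{Discussion}

We close with some questions that our arguments do not answer.
\begin{enumerate}
\item (Other polygons) The planar case of Theorem \ref{thm:full} uses the product structure of a rectangle. Does it hold for the triangle of monomials of total degree at most $d$, or for every lattice polygon?

\item (One monomial) For unit variances we have $\theta\leq1/2$ in \eqref{equ:psi}, so $N(A\cup\{z\})\geq2^{-n/2}N(A)$ for interior $z$. What is the best constant?

\item (Small examples) The proof of Theorem \ref{thm:counter} passes to limits and gives no explicit bound on $|A|$. What is the least size of a univariate support that violates \eqref{equ:conjecture}?

\item (Mixed systems) Is the full support still extremal for $n=2$ if different interior monomials are deleted from the two equations?
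\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Burgisser}
P.~B\"urgisser.
Real zeros of mixed random fewnomial systems.
In \emph{Proc.\ ISSAC 2023}. arXiv:2301.00273.

\bibitem{BETC}
P.~B\"urgisser, A.~A. Erg\"ur, and J.~Tonelli-Cueto.
On the number of real zeros of random fewnomials.
\emph{SIAM J. Appl. Algebra Geom.}, 3(4), 2019. arXiv:1811.09425.

\bibitem{Donaldson}
S.~K. Donaldson.
Scalar curvature and stability of toric varieties.
\emph{J. Differential Geom.}, 62:289--349, 2002.

\bibitem{EK}
A.~Edelman and E.~Kostlan.
How many zeros of a random polynomial are real?
\emph{Bull. Amer. Math. Soc.}, 32:1--37, 1995.

\bibitem{ETT}
A.~A. Erg\"ur, M.~L. Telek, and J.~Tonelli-Cueto.
On the number of real zeros of random sparse polynomial systems.
arXiv:2306.06784.

\bibitem{JPSZ}
G.~Jindal, A.~Pandey, H.~Shukla, and C.~Zisopoulos.
How many zeros of a random sparse polynomial are real?
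In \emph{Proc.\ ISSAC 2020}.

\bibitem{Kac}
M.~Kac.
On the average number of real roots of a random algebraic equation.
\emph{Bull. Amer. Math. Soc.}, 49:314--320, 1943.

\bibitem{MR}
G.~Malajovich and J.~M. Rojas.
Random sparse polynomial systems.
arXiv:math/0012104.

\bibitem{Mathis}
L.~Mathis.
Real Gaussian exponential sums via a real moment map.
arXiv:2411.11345.

\bibitem{Rademacher}
L.~Rademacher.
On the monotonicity of the expected volume of a random simplex.
\emph{Mathematika}, 58:77--91, 2012. arXiv:1008.3944.

\bibitem{Schroeder}
H.~Schroeder.
\emph{On the monotonicity of the expected number of real zeros of polynomials}.
Bachelor's thesis, cited after \cite{Mathis}.

\bibitem{TrudingerWang}
N.~S. Trudinger and X.-J. Wang.
The affine Plateau problem.
\emph{J. Amer. Math. Soc.}, 18:253--289, 2005.

\end{thebibliography}

\end{document}
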